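# Complexity over osp(2|2n) by counting monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Turkey computed the complexity and z-complexity of the simple and Kac modules over $\mathfrak{osp}(2|2n)$, and expressed them through associated and support varieties. We give a short proof that uses no Kazhdan–Lusztig theory, block equivalences, Loewy structure of projective modules, or Kac–Wakimoto theorem. The upper bounds come from the Koszul resolution and the Casimir element. The lower bounds come from a one-dimensional summand over a root subalgebra. With one extra lemma and the known nonvanishing of superdimensions, the same argument covers $\mathfrak{osp}(m|2)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$.

## 1. Introduction

Let $\mathfrak g$ be one of the complex Lie superalgebras
$$\mathfrak{osp}(2|2n),\quad \mathfrak{osp}(m|2)\ (m\ge3),\quad D(2,1;\alpha),\quad G(3),\quad F(4).$$
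The first is of type I and the others are of type II. Put $m=\frac12\dim\mathfrak g_{\bar1}$, which equals $2n,m,4,7,8$ respectively. We work in the category of finite-dimensional $\mathfrak g$-modules that are semisimple over $\mathfrak g_{\bar0}$, and we ignore parity shifts.

The *growth rate* of a sequence $a_d$ is the least integer $r\ge0$ with $a_d=O(d^{r-1})$. Let $P_\bullet$ be the minimal projective resolution of a module $M$. We consider five invariants.

- The *complexity* $c(M)$ is the growth rate of $\dim P_d$.
- The *z-complexity* $z(M)$ is the growth rate of the number of indecomposable summands of $P_d$.
- The *associated variety* $\mathcal X_M$ lies in $\mathcal X=\{u\in\mathfrak g_{\bar1}:[u,u]=0\}$. It consists of $0$ and those $u$ for which $M$ has a trivial direct summand over the subalgebra generated by $u$.
- The *support variety* $\mathcal V_{\mathfrak g}(M)$ is the maximal spectrum of $R/\operatorname{Ann}_R\operatorname{Ext}^\bullet(M,M)$, where $R=\operatorname{Ext}^\bullet(\mathbb C,\mathbb C)$.
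- $\mathcal V_{\mathfrak f}(M)$ is the support variety over the subalgebra $\mathfrak f$ generated by root vectors $x,y$ of opposite isotropic roots. All choices of $\mathfrak f$ are conjugate. By [BKN1], $\mathcal V_{\mathfrak f}(M)$ is the closed cone in $\mathfrak f_{\bar1}=\mathbb Cx+\mathbb Cy$ defined by the same trivial-summand condition as $\mathcal X_M$.

A highest weight $\lambda$ is *atypical* if $\lambda+\rho$ is orthogonal to an isotropic root, and *typical* otherwise.

**Theorem** (El Turkey). *The invariants take the following values.*

| $M$ | $c(M)$ | $z(M)$ | $\dim\mathcal X_M$ | $\dim\mathcal V_{\mathfrak g}(M)$ | $\dim\mathcal V_{\mathfrak f}(M)$ |
|---|---|---|---|---|---|
| typical simple or Kac module | $0$ | $0$ | $0$ | $0$ | $0$ |
| atypical simple module | $m+1$ | $2$ | $m$ | $1$ | $2$ |
| atypical Kac module over $\mathfrak{osp}(2\vert 2n)$ | $m$ | $1$ | $m$ | $0$ | $1$ |

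*In particular, in every case,*
$$c(M)=\dim\mathcal X_M+\dim\mathcal V_{\mathfrak g}(M),\qquad z(M)=\dim\mathcal V_{\mathfrak f}(M).$$

### Previous work

Boe, Kujawa and Nakano proved $c(M)\le\dim\mathfrak g_{\bar1}$ using the Koszul resolution [BKN2]. They established the two displayed formulas for simple and Kac modules over general linear superalgebras [BKN3].

The case $\mathfrak{osp}(2|2n)$ is the main theorem of [E1]. That paper also treats $\mathfrak{osp}(3|2)$ and the exceptional algebras, and [E2] treats $\mathfrak{osp}(m|2)$. I know of no other proof.

For $\mathfrak{osp}(2|2n)$, the proof in [E1] obtains the Loewy structure of the projectives from the Kazhdan–Lusztig theory of [CWZ]. It then constructs minimal resolutions in the principal block. It reaches the other modules through the block equivalences of [GS], the generalized Kac–Wakimoto theorem [Se, Ku], and a symplectic Littlewood–Richardson rule. The varieties are computed separately. In type II it relies on the descriptions of the blocks in [Ge, Ma].

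### What is new

The new contribution is the proof. It estimates the $\mathfrak g_{\bar0}$-constituents of a minimal resolution without constructing the resolution.

For $\mathfrak{osp}(2|2n)$ (Sections 2–5), it uses none of the results in the preceding paragraph. It treats all atypical weights at once, and the summand that gives the lower bounds also determines the varieties.

For type II (Section 6), a uniform argument replaces the case-by-case resolutions. To pass from the trivial module to the other atypical simple modules, I quote the nonvanishing of their superdimensions, as does [E1]. Its known proofs use character or block theory, and I do not reprove it. It plays no part for $\mathfrak{osp}(2|2n)$.

## 2. Preliminaries

### Standard facts

Write $V(\lambda)$ for the simple $\mathfrak g_{\bar0}$-module of highest weight $\lambda$, and put $\operatorname{Ind}V=U(\mathfrak g)\otimes_{U(\mathfrak g_{\bar0})}V$. A *constituent* of a module is a simple $\mathfrak g_{\bar0}$-summand, counted with multiplicity. Implied constants depend only on $\mathfrak g$ and on the module being resolved. For weights, $O(1)$ means bounded in any fixed norm.

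**(S1)** [BKN1, §2; BKN2, §2] The module $\operatorname{Ind}V$ is projective, and is isomorphic to $\Lambda(\mathfrak g_{\bar1})\otimes V$ over $\mathfrak g_{\bar0}$. Every $M$ has a Koszul resolution with terms $\operatorname{Ind}(S^d\mathfrak g_{\bar1}\otimes M)$. Thus $\operatorname{Ext}^\bullet(M,N)$ is the cohomology of
$$\operatorname{Hom}_{\mathfrak g_{\bar0}}(S^\bullet\mathfrak g_{\bar1}\otimes M,N).$$
The differential vanishes if $\mathfrak g_{\bar1}$ kills $M$ and $N$. In particular $R=S(\mathfrak g_{\bar1}^*)^{\mathfrak g_{\bar0}}$, a finitely generated algebra. The same statements hold for classical subalgebras, compatibly with restriction and products.

**(S2)** Over a reductive Lie algebra, the multiplicity of $V(\lambda+\eta)$ in $V(\lambda)\otimes W$ is at most $\dim W_\eta$.

**(S3)** [Ka] Typical simple modules are projective, and typical Kac modules are simple.

All five invariants vanish on projective modules, so (S3) gives the first row of the table.

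Let $V$ be a simple $\mathfrak g_{\bar0}$-module. By (S2), $\operatorname{Ind}V$ has at most $4^m$ constituents, with highest weights within $O(1)$ of that of $V$. By Frobenius reciprocity, the projective cover $P(L)$ of a simple module $L$ occurs in $\operatorname{Ind}V$ exactly $[L:V]$ times. This has two consequences:

- The highest weights of the constituents of $L$ are within $O(1)$ of one another, uniformly in $L$.
- $z(M)$ is the growth rate of the number of constituents of $P_d$.

We also recall that $P_d$ is a direct summand of the $d$-th term of any projective resolution of $M$.

### A count of monomials

**Lemma 1.** *Let $W$ be a finite-dimensional weight module. Suppose a real linear function $\varphi$ attains its maximum on the weights of $W$ only at $\gamma$, and that $\dim W_\gamma=1$. Fix a constant $C$. Then the weights $\eta$ of $S^jW$ with $\varphi(\eta)\ge j\varphi(\gamma)-C$ have total multiplicity $O(1)$, and each equals $j\gamma+O(1)$.*

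*Proof.* Consider monomials in a weight basis of $W$. Each factor of weight other than $\gamma$ lowers $\varphi$ by at least a fixed positive amount. So a monomial of weight $\eta$ has a bounded number of such factors. ∎

### The algebra osp(2|2n)

Here $\mathfrak g_{\bar0}=\mathbb CH\oplus\mathfrak k$ with $\mathfrak k=\mathfrak{sp}(2n)$. Write $\mathfrak g^i$ for the $i$-eigenspace of $\operatorname{ad}H$. Then $\mathfrak g_{\bar1}=\mathfrak g^1\oplus\mathfrak g^{-1}$, and each summand is a copy of the natural $\mathfrak k$-module $U=\mathbb C^m$. The Kac module is
$$K(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak g_{\bar0}+\mathfrak g^1)}V(\lambda),$$
and $L(\lambda)$ is its unique simple quotient.

Fix a Cartan subalgebra $\mathfrak h\ni H$. Write weights as pairs $(t,\nu)$, where $t$ is the value on $H$ and $\nu$ is a weight of $\mathfrak k$. Let $\omega$ be the highest weight of $U$, let $\beta=(1,\omega)$, and take $x,y$ to be root vectors for $\beta,-\beta$. Let $E_a$ be the simple $\mathfrak k$-module of highest weight $a\omega$. Here $E_a=S^aU$.

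Sections 3 and 4 use only the following five properties.

**(A)** *The module $U$ is self-dual, and its nonzero weights are conjugate to $\omega$. There is a Weyl-invariant Euclidean product $\langle\,,\rangle$ on the real weights of $\mathfrak k$, with $|\omega|=1$, such that the suitably scaled invariant form satisfies $\operatorname{Re}(\lambda,\lambda)=t^2-|\nu|^2$ for real $\lambda=(t,\nu)$.*

Indeed, in the usual coordinates $(\varepsilon,\varepsilon)=1$, $(\varepsilon,\delta_i)=0$, $(\delta_i,\delta_j)=-\delta_{ij}$ and $\omega=\delta_1$.

**(B)** *If $|t|=j+O(1)$ and $\nu=j\omega+O(1)$, then $\dim V(t,\nu)\asymp(j+1)^{m-1}$.*

This is clear for $V(j\beta)=S^j\mathfrak g^1$. The factors in the numerator of Weyl's dimension formula are positive integers, and a bounded change of highest weight changes each by $O(1)$.

**(C)** *Some homogeneous $p\in R$ of positive even degree is nonzero on the plane $\mathbb Cx+\mathbb Cy$.*

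Take the invariant pairing between $\mathfrak g^1$ and $\mathfrak g^{-1}$.

**(D)** *The set $\mathcal X\setminus0$ is the union of the orbits of $x$ and $y$ under the even group. Both orbits have dimension $m$.*

For $u\in\mathfrak g^1$ and $u'\in\mathfrak g^{-1}$, the $\mathfrak k$-component of $[u,u']$ is a nonzero multiple of $uu'\in S^2U\cong\mathfrak k$. Hence $\mathcal X=\mathfrak g^1\cup\mathfrak g^{-1}$, and $\mathrm{Sp}(2n)$ is transitive on $U\setminus0$.

**(E)** *There is a constant $C$ such that, for all $d$ and all simple $L$,*
$$\dim\operatorname{Ext}^d(\mathbb C,L)\le\sum_{a+b=d}\ \sum_{(t,\nu)}[E_a\otimes E_b:\nu]\,[L:V(t,\nu)],$$
*where $t$ runs over the integers with $\bigl||t|-|a-b|\bigr|\le C$.*

Here $[E_a\otimes E_b:\nu]$ is the multiplicity of the simple $\mathfrak k$-module of highest weight $\nu$. The inequality follows from (S1), even with $t=a-b$, because
$$S^d\mathfrak g_{\bar1}=\bigoplus_{a+b=d}S^a\mathfrak g^1\otimes S^b\mathfrak g^{-1}.$$

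## 3. Upper bounds

**Proposition 2.** *Every module $M$ satisfies $c(M)\le m+1$, $z(M)\le2$ and $\dim\mathcal V_{\mathfrak g}(M)\le1$.*

*Proof.* Taking $L=\mathbb C$ in (E) gives $\dim R^d\le1$. So $R$ has Krull dimension at most one, which proves the last bound.

Tensoring a projective resolution of $\mathbb C$ with $M$ gives one of $M$. By (S2), this multiplies dimensions and numbers of constituents by at most $\dim M$. We may therefore assume $M=\mathbb C$. Then $P(L)$ occurs in $P_d$ exactly $\dim\operatorname{Ext}^d(\mathbb C,L)$ times.

If this number is nonzero, the Casimir element kills $L$. The highest weight $\lambda$ of $L$, which is real by (E), then satisfies $(\lambda+\rho,\lambda+\rho)=(\rho,\rho)$. By (A),
$$|\nu|\le|t|+O(1)$$
for $(t,\nu)=\lambda$, and hence for every constituent $V(t,\nu)$ of $L$.

Now compare multiplicities of $P(L)$, using (E). We find that $P_d$ is a direct summand of
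$$\bigoplus_{a+b=d}\ \bigoplus_{(t,\nu)}\bigl(\operatorname{Ind}V(t,\nu)\bigr)^{\oplus[E_a\otimes E_b:\nu]},\tag{1}$$
where $t\in\mathbb Z$, $\ |t|=|a-b|+O(1)$ and $|\nu|\le|a-b|+O(1)$.

Fix $(a,b)$, and by symmetry assume $a\ge b$. Write $\nu=a\omega+\eta$. By (S2),
$$[E_a\otimes E_b:\nu]\le\dim(S^bU)_\eta.$$
Since $\langle\nu,\omega\rangle\le|\nu|\le a-b+O(1)$, we have $\langle\eta,-\omega\rangle\ge b-O(1)$. Apply Lemma 1 to $U$ with $\gamma=-\omega$. It shows that the pair $(a,b)$ contributes $O(1)$ terms to (1), all with $\nu=(a-b)\omega+O(1)$.

Thus (1) has $O(d)$ terms. Each has $O(1)$ constituents and, by (B), dimension $O(d^{m-1})$. ∎

## 4. Lower bounds

Consider the subalgebras
$$\mathfrak a=\mathfrak h+\mathbb Cx,\qquad \mathfrak a'=\mathfrak h+\mathbb Cx+\mathbb Cy.$$

**Proposition 3.**

1. *If $M$ has a one-dimensional direct summand over $\mathfrak a$, then $c(M)\ge m$, $z(M)\ge1$ and $\dim\mathcal X_M=m$.*
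2. *If $M$ has a one-dimensional direct summand over $\mathfrak a'$, then its invariants are those in the second row of the table.*

*Proof.* Let $\mathfrak c$ be $\mathfrak a$ in case 1 and $\mathfrak a'$ in case 2. Let $\mathbb C_\mu$ be the summand, of weight $\mu$. Odd elements of $\mathfrak c$ kill it. Hence $\mathcal X_M$ contains $x$ and its orbit, so $\dim\mathcal X_M=m$ by (D). In case 2 we also get $\mathcal V_{\mathfrak f}(M)=\mathfrak f_{\bar1}$.

*Step 1: the weight $\mu+j\beta$ occurs in $P_j$.* By PBW, $\operatorname{Ind}V$ restricts to a $\mathfrak c$-module induced from a weight module for $\mathfrak h$. So $P_\bullet$ is also a projective resolution of $M$ over $\mathfrak c$.

Since $\beta([x,y])=0$, there is a one-dimensional $\mathfrak c$-module $\mathbb C_{\mu+j\beta}$. By (S1), the $R$-module $\operatorname{Ext}^\bullet_{\mathfrak c}(M,\mathbb C_{\mu+j\beta})$ has the direct summand
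$$\operatorname{Ext}^\bullet_{\mathfrak c}(\mathbb C_\mu,\mathbb C_{\mu+j\beta})=\operatorname{Hom}_{\mathfrak h}(S^\bullet\mathfrak c_{\bar1},\mathbb C_{j\beta}).$$
This is a space of polynomials on $\mathfrak c_{\bar1}$, on which $R$ acts by restriction and multiplication. It contains $\xi^j$, where $\xi$ is the coordinate dual to $x$. This class is represented by a nonzero $\mathfrak c$-map
$$f_j:P_j\longrightarrow\mathbb C_{\mu+j\beta}.$$

*Step 2: any constituent $V(\lambda)$ of $P_j$ containing the weight $\mu+j\beta$ has $\lambda=j\beta+O(1)$.* Put $\varphi(t,\nu)=\operatorname{Re}t+\langle\nu,\omega\rangle$. This function is nonnegative on the positive even roots, so $\varphi(\lambda)\ge j\varphi(\beta)-O(1)$. Among the weights of $\mathfrak g_{\bar1}$, it is maximal only at $\beta$. By (S1), $\lambda$ is within $O(1)$ of a weight of $S^j\mathfrak g_{\bar1}$. The claim follows from Lemma 1.

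Steps 1 and 2, together with (B), give $\dim P_j\gtrsim j^{m-1}$. This proves part 1.

*Step 3: in case 2, multiply by $p$.* Let $d=j+r\deg p$. Represent the class $p^r\cdot\mathrm{id}_M$ by a chain map of $\mathfrak g$-modules, with component $\psi:P_d\to P_j$. Then $f_j\psi$ represents, up to sign, the polynomial
$$\xi^j\,(p|_{\mathfrak c_{\bar1}})^r,$$
which is nonzero by (C). In particular no power of $p$ kills $\mathrm{id}_M$, so $\dim\mathcal V_{\mathfrak g}(M)\ge1$.

Moreover, the image of $\psi$ contains the weight $\mu+j\beta$. This image is both a submodule of $P_j$ and a quotient of $P_d$. By Step 2, $P_d$ therefore has a constituent of highest weight $j\beta+O(1)$ whenever
$$0\le j\le d,\qquad j\equiv d\pmod{\deg p}.$$
The error is bounded independently of $j$ and $d$, so each constituent accounts for only $O(1)$ values of $j$. The values $j\ge d/2$ thus give $\gtrsim d$ distinct constituents, each of dimension $\gtrsim d^{m-1}$ by (B). Hence $z(M)\ge2$ and $c(M)\ge m+1$. Proposition 2 supplies the opposite inequalities. ∎

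## 5. Proof of the theorem for osp(2|2n)

The required summands come from the standard chain of odd reflections (see [CW, Ch. 1]; a similar use appears in [Go]). We give the argument in full.

**Lemma 4.** *If $\lambda$ is atypical, then $K(\lambda)$ has a one-dimensional direct summand over $\mathfrak a$, and $L(\lambda)$ has one over $\mathfrak a'$.*

*Proof.* Put
$$(\eta_1,\dots,\eta_m)=(\delta_1,\dots,\delta_n,-\delta_n,\dots,-\delta_1),\qquad\beta_i=\varepsilon-\eta_i.$$
The $\beta_i$ are the roots of $\mathfrak g^1$. They are all conjugate under the Weyl group, so we may replace $\beta$ by any of them. Choose root vectors $x_i,y_i$ for $\pm\beta_i$ such that $[x_i,y_i]$ acts on vectors of weight $\mu$ by $(\mu,\beta_i)$.

Choose a real linear function $\varphi_i$ with $\varphi_i(\eta_1)>\dots>\varphi_i(\eta_m)$ and $\varphi_i(\varepsilon)=\varphi_i(\eta_i)$. The only roots it kills are $\pm\beta_i$. Its sign gives a triangular decomposition
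$$\mathfrak g=\mathfrak n_i^-\oplus\mathfrak a_i'\oplus\mathfrak n_i^+,\qquad\mathfrak a_i'=\mathfrak h+\mathbb Cx_i+\mathbb Cy_i.$$
Here $\mathfrak n_i^+$ is spanned by the positive even root vectors and $y_1,\dots,y_{i-1},x_{i+1},\dots,x_m$. Thus, for $i<m$,
$$\mathfrak n_i^++\mathbb Cy_i=\mathfrak n_{i+1}^++\mathbb Cx_{i+1}.$$

Let $v_0$ be the highest weight vector of $K(\lambda)$, and put $v_i=y_iv_{i-1}$. These vectors are nonzero by PBW. Since $y_i$ normalizes $\mathfrak n_i^+$ and $y_i^2=0$, induction shows that $\mathfrak n_i^++\mathbb Cx_i$ kills $v_{i-1}$ and that $\mathfrak n_i^++\mathbb Cy_i$ kills $v_i$. Consequently
$$x_iv_i=(\lambda-\beta_1-\dots-\beta_{i-1},\beta_i)\,v_{i-1}=(\lambda+\rho,\beta_i)\,v_{i-1}.\tag{2}$$
For the last equality, recall that $\rho=-n\varepsilon+\sum_j(n-j+1)\delta_j$. Both $-(\rho,\beta_i)$ and $\sum_{j<i}(\beta_j,\beta_i)$ equal $i-1$ when $i\le n$, and both equal $i$ when $i>n$.

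Take the first $i$ with $(\lambda+\rho,\beta_i)=0$. By (2), $v_{i-1}$ generates $K(\lambda)$. Hence
$$K(\lambda)=U(\mathfrak n_i^-)\,T,\qquad T=\mathbb Cv_{i-1}\oplus\mathbb Cv_i.$$
So $T$ is the sum of the weight spaces on which $\varphi_i$ is largest. The algebra $\mathfrak a_i'$ preserves the grading by $\varphi_i$. Therefore $T$ is an $\mathfrak a_i'$-summand of $K(\lambda)$, and its image is an $\mathfrak a_i'$-summand of $L(\lambda)$.

By (2), $x_i$ kills $T$. So $T$ splits into two lines over $\mathfrak h+\mathbb Cx_i$, which proves the first claim. Also, $v_i$ generates the submodule $U(\mathfrak n_i^-)v_i$, which does not contain $v_{i-1}$. Thus $v_i$ vanishes in $L(\lambda)$, while the generator $v_{i-1}$ does not. The image of $T$ is one-dimensional. ∎

**Proof of the theorem for $\mathfrak{osp}(2|2n)$.** Let $\lambda$ be atypical. Lemma 4 and Proposition 3(2) give the row for $L(\lambda)$.

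For $K=K(\lambda)$, Lemma 4 and Proposition 3(1) give $c(K)\ge m$, $z(K)\ge1$ and $\dim\mathcal X_K=m$. Now induce the Koszul resolution of $V(\lambda)$ from $\mathfrak g_{\bar0}+\mathfrak g^1$ to $\mathfrak g$. This gives a projective resolution of $K$ with terms
$$\operatorname{Ind}\bigl(S^d\mathfrak g^1\otimes V(\lambda)\bigr).$$
Over $\mathfrak g_{\bar0}$, the $d$-th term is the simple module $V(d\beta)$ tensored with a fixed module. It has dimension $O(d^{m-1})$ and, by (S2), $O(1)$ constituents. Hence $c(K)=m$ and $z(K)=1$.

The element $H$ acts on $S^d\mathfrak g^1\otimes V(\lambda)$ by $\lambda(H)+d$. For $d>0$ this is not an eigenvalue of $H$ on $K\cong\Lambda(\mathfrak g^{-1})\otimes V(\lambda)$. So $\operatorname{Ext}^d(K,K)=0$ for $d>0$, and $\dim\mathcal V_{\mathfrak g}(K)=0$.

Finally, the closed cone $\mathcal V_{\mathfrak f}(K)$ contains $x$ by Lemma 4. It does not contain $y$, because $K$ is free over $\Lambda(\mathfrak g^{-1})$. It therefore has dimension one. ∎

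## 6. The type II algebras

Now $\mathfrak g_{\bar0}=\mathfrak{sl}_2\oplus\mathfrak k$ and $\mathfrak g_{\bar1}=\mathbb C^2\otimes U$, where $U$ carries a nondegenerate invariant symmetric form $q$:

| $\mathfrak g$ | $\mathfrak{osp}(m\vert 2)$ | $D(2,1;\alpha)$ | $G(3)$ | $F(4)$ |
|---|---|---|---|---|
| $\mathfrak k$ | $\mathfrak{so}_m$ | $\mathfrak{so}_4$ | $G_2$ | $\mathfrak{so}_7$ |
| $U$ | $\mathbb C^m$ | $\mathbb C^4$ | $\mathbb C^7$ | spin module $\mathbb C^8$ |

Let $H$ be the standard Cartan element of $\mathfrak{sl}_2$, and keep the notation $\mathfrak g^i,\omega,\beta,x,y,E_a$ of Section 2. Then $\mathfrak g^{\pm1}\cong U$, and $\mathfrak g^2=[\mathfrak g^1,\mathfrak g^1]=\mathbb Ce$. The classical irreducibility of spherical harmonics says that
$$S(U^*)/(q)\cong\bigoplus_{a\ge0}E_a.\tag{3}$$
This also holds for $G_2$ and for the spin module, as Weyl's dimension formula confirms.

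### Properties (A)–(D)

**(A)** Except for $D(2,1;\alpha)$, scale the standard form and use that $\beta$ is isotropic.

For $D(2,1;\alpha)$, the form is $\sum_{i=1}^3\sigma_it_i^2$ in the coordinates of the three copies of $\mathfrak{sl}_2$, where $\sigma_i\ne0$ and $\sum\sigma_i=0$. Scale it so that no $\operatorname{Re}\sigma_i$ vanishes. One of these real parts has sign opposite to the other two. Choose that copy of $\mathfrak{sl}_2$ as the distinguished one, and rescale by a real number to make this real part $1$.

**(B)** By (3), $\dim V(j\beta)=(j+1)\dim E_j\asymp(j+1)^{m-1}$. Bounded changes of highest weight are handled as before.

**(C)** Identify $\mathfrak g_{\bar1}$ with $U\oplus U$, and take the Gram determinant
$$p(u,u')=q(u,u)\,q(u',u')-q(u,u')^2.$$
It is nonzero at $x+y$.

**(D)** By [DS, §4], each element of $\mathcal X$ is conjugate to a sum of root vectors for linearly independent, mutually orthogonal isotropic roots. In our algebras such a set has at most one element, and all isotropic roots are conjugate. So $\mathcal X\setminus0$ is the orbit of $x$. This orbit consists of the nonzero tensors $v\otimes u$ with $q(u,u)=0$, and has dimension $m$.

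### Property (E)

**Lemma 5.** *Property (E) holds in type II.*

*Proof.* Put $\mathfrak l=\mathbb CH\oplus\mathfrak k$ and $\mathfrak u^\pm=\mathfrak g^{\pm1}\oplus\mathfrak g^{\pm2}$. We use standard filtrations of Lie superalgebra cochains; see [Fu, Ch. 1] for the Hochschild–Serre spectral sequence.

*Step 1: replace $\mathfrak g_{\bar0}$ by $\mathfrak l$.* The Hochschild–Serre sequence for $\mathfrak l\subset\mathfrak g_{\bar0}\subset\mathfrak g$ has second page
$$\operatorname{Ext}^i(\mathbb C,L)\otimes H^j(\mathfrak{sl}_2,\mathbb CH)\ \Longrightarrow\ H^{i+j}(\mathfrak g,\mathfrak l;L).$$
The second factor is $\mathbb C$ for $j=0,2$ and zero otherwise. By multiplicativity, the only possible differential is multiplication by an element of $R^3$. But $R^3=0$, since $H$ has only odd eigenvalues on $S^3\mathfrak g_{\bar1}$. Hence $\operatorname{Ext}^d(\mathbb C,L)$ embeds in $H^d(\mathfrak g,\mathfrak l;L)$.

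*Step 2: separate $\mathfrak u^-$ from $\mathfrak u^+$.* The latter cohomology is computed by
$$\operatorname{Hom}_{\mathfrak l}(\Lambda_s\mathfrak u^-\otimes\Lambda_s\mathfrak u^+,L),$$
where $\Lambda_s$ is the super exterior algebra. Filter this complex by the $H$-degree of the argument in $\Lambda_s\mathfrak u^-$. The filtration is finite in each cohomological degree.

In the formula for the differential, the action of $\mathfrak u^-$ on $L$ and the mixed brackets $[\mathfrak u^-,\mathfrak u^+]$ strictly raise this degree. All other terms preserve it. So the associated graded complex is $\operatorname{Hom}_{\mathfrak l}(C_\bullet(\mathfrak u^-),C^\bullet(\mathfrak u^+,L))$. Since $\mathfrak l$ acts semisimply,
$$\dim\operatorname{Ext}^d(\mathbb C,L)\le\sum_{a+b=d}n_{ab},\qquad n_{ab}=\dim\operatorname{Hom}_{\mathfrak l}\bigl(H_a(\mathfrak u^-),H^b(\mathfrak u^+,L)\bigr).$$

*Step 3: bound $n_{ab}$.* The complex $C^\bullet(\mathfrak u^+)$ is $S(U^*)\otimes\Lambda(e^*)$, and its differential sends $e^*$ to a nonzero multiple of $q$. By (3), $H^b(\mathfrak u^+)\cong E_b$, with $H$ acting by $-b$. Likewise $H_a(\mathfrak u^-)\cong E_a$, with $H$ acting by $-a$.

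Filtering $L$ by $H$-degree shows that $H^b(\mathfrak u^+,L)$ is an $\mathfrak l$-subquotient of $H^b(\mathfrak u^+)\otimes L$. Write $L_r$ for the $r$-eigenspace of $H$. The module $E_b$ is self-dual, and simple $\mathfrak{sl}_2$-modules have weight multiplicities at most one. Therefore
$$n_{ab}\le\dim\operatorname{Hom}_{\mathfrak k}(E_a\otimes E_b,L_{b-a})\le\sum_{(t,\nu)}[E_a\otimes E_b:\nu]\,[L:V(t,\nu)].$$

*Step 4: restrict $t$.* The Hochschild–Serre sequence for the ideal $\mathbb Ce\subset\mathfrak u^+$ shows that $H^b(\mathfrak u^+,L)$ is also an $\mathfrak l$-subquotient of
$$\bigl((S^b\mathfrak g^1)^*\otimes\ker(e|_L)\bigr)\ \oplus\ \bigl((S^{b-1}\mathfrak g^1)^*\otimes e^*\otimes L/eL\bigr).$$
The eigenvalues of $H$ here have the form $-b+t$ or $-b-1-t$, where $V(t,\nu)$ is a constituent of $L$. If $n_{ab}\ne0$, one of them equals $-a$. Then $t=|a-b|+O(1)$ for one constituent of $L$, and hence for all of them. Together with Steps 2 and 3, this proves (E). ∎

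### Proof of the theorem in type II

Propositions 2 and 3 now apply. Proposition 3(2), with $M=\mathbb C$, gives the second row of the table for the trivial module.

For the other modules we quote the following case of the Kac–Wakimoto conjecture [KW]: *over these algebras, every atypical simple module $L$ has $\dim L_{\bar0}\ne\dim L_{\bar1}$.* See [Se] for $\mathfrak{osp}(m|2)$ and [Ma] for $G(3)$ and $F(4)$. For $D(2,1;\alpha)$ see [Go], which shows, using [Ge], that $\ker(x|_L)/xL$ is nonzero and of a single parity.

We finish with the usual tensor argument, as in [Ku]. The supertrace splits $\mathbb C$ off $L\otimes L^*$, and of course $L=\mathbb C\otimes L$. None of the five invariants increases on passing from $M$ to a direct summand of $M\otimes N$:

- For $c$ and $z$, tensor a projective resolution with $N$ and use (S2).
- For $\mathcal X_M$, if $M$ is free over $\mathbb C[u]/(u^2)$, then so is $M\otimes N$.
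- For the two support varieties, a cohomology class that kills $\mathrm{id}_M$ also kills $\mathrm{id}_{M\otimes N}$.

Hence $L$ and $\mathbb C$ have the same invariants. ∎
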